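\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\s}{\mathcal S}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ten}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\ketbra}[1]{|{#1}\rangle\langle{#1}|}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\begin{document}
\title[Teleportation and matrix-valued correlations]{Teleportation isomorphisms and non-closure of matrix-valued correlations: short proofs}
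\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Harris and Junge proved that for $d,m\ge2$ with $(d,m)\neq(2,2)$, the $M_n$-valued tensor product correlations with $d$ inputs and $m$ outputs form a non-closed set for some $n\le 13$. We give an elementary proof that works for every $n\ge2$. Four entries of a correlation encode a complex phase, and a determinant shows that the phases which occur are exactly the roots of unity. We also derive their isomorphisms $M_d(C^*(\F_{d^2}))\cong\B_d\rtimes\Z_d\rtimes\Z_d$ and $M_d(\B_d)\cong C^*(\F_{d^2})\rtimes\Z_d\rtimes\Z_d$ directly from universal properties.
\end{abstract}
\maketitle

\section{Introduction}

\emph{Teleportation} and \emph{super-dense coding} both rest on the generalized Pauli matrices and the basis of maximally entangled vectors that they produce. Gao, Harris and Junge \cite{GHJ} turned these protocols into isomorphisms of $C^*$-algebras, and were led from there to non-closed sets of matrix-valued quantum correlations. This note gives short proofs of their two main theorems. The proofs are independent of each other and use no result of \cite{GHJ}.

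Write $C^*(\F_{d^2})$ for the full $C^*$-algebra of the free group on $d^2$ generators. The Brown algebra $\B_d$ \cite{Brown} has generators $u_{jk}$, $0\le j,k\le d-1$, and is universal for the condition that the matrix $[u_{jk}]$ be unitary.

\begin{thmx}\label{A}
For the actions of $\Z_d$ given in \eqref{actions},
\[
\B_d\rtimes\Z_d\rtimes\Z_d\cong M_d(C^*(\F_{d^2})),\qquad
C^*(\F_{d^2})\rtimes\Z_d\rtimes\Z_d\cong M_d(\B_d).
\]
Each of $\B_d$ and $C^*(\F_{d^2})$ therefore embeds in the $d\times d$ matrices over the other, as the range of a faithful conditional expectation.
\end{thmx}

\noindent In \cite{GHJ}, injectivity is proved by composing the two protocol maps and identifying the result with the regular representation of a crossed product. Related isomorphisms for other algebras were later found in \cite{BEVW,BEHY}. We simply list the covariant representations, which gives each map and its bijectivity at once. For the second isomorphism, this amounts to recognizing the crossed product as $M_d*_{\mathbb C}C(\mathbb T)$, which is McClanahan's description of $M_d(\B_d)$ \cite{McC}.

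The second theorem concerns correlations. A projection valued measurement (PVM) with $m$ outputs is a family of $m$ projections with sum $1$. Let $\Q_s^n(d,m)\subseteq (M_n)^{d^2m^2}$ be the set of \emph{spatial} correlations, that is, of families
\begin{equation}\label{corr}
P(a,b|x,y)=V^*(p^x_a\ten q^y_b)V,\qquad 1\le x,y\le d,\quad 1\le a,b\le m.
\end{equation}
Here $(p^x_a)_a$ and $(q^y_b)_b$ are PVMs on Hilbert spaces $H_A$ and $H_B$ of arbitrary dimension, and $V:l_2^n\to H_A\ten H_B$ is an isometry.

For $n=1$, non-closure was first proved by Slofstra \cite{Slofstra}. It holds for $(d,m)=(5,2)$ \cite{DPP,MR}, and for $(4,3)$ by Beigi's refinement \cite{Beigi} of an argument of Coladangelo \cite{Col}. For $(3,2)$, recent work on the $I_{3322}$ inequality shows that the finite dimensional correlations are not closed \cite{Pauwels,Col2,Douglas}. The optimal value is attained by a spatial correlation, however, so this does not show that $\Q^1_s(3,2)$ is not closed. At the matrix level, \cite{GHJ} shows that $\Q_s^3(4,2)$, $\Q_s^5(3,2)$ and $\Q_s^{13}(2,3)$ are not closed, so that some $n\le13$ works for every size other than $(2,2)$. We prove the following stronger statement.

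\begin{thmx}\label{B}
Let $d,m\ge2$ and $(d,m)\ne(2,2)$. Then for every $n\ge2$, the set $\Q_s^n(d,m)$ is not closed.
\end{thmx}

\noindent The proof in \cite{GHJ} starts from embezzlement of entanglement. It extends a completely positive map along group embeddings, dilates it, shortens words by adding intermediate vectors, and renormalizes. None of these steps is needed here. We write down four equations, linear in $P$, which contain a parameter $\la$ on the unit circle. A determinant shows that they have a spatial solution only if $\la$ is a root of unity. Explicit matrices solve them exactly for every root of unity. Since the roots of unity are not closed, neither is $\Q_s^n(d,m)$.

The closest earlier argument is that of Mori \cite{Mori}. He proves that the tracial moment matrices of eight unitaries in finite dimensional algebras form a non-closed set, by writing a scalar as a product of four symmetries and taking determinants. Such products go back to Halmos and Kakutani \cite{HK}. Passing to a finite dimensional eigenspace of a reduced density operator is also a known device; see Kim, Paulsen and Schafhauser \cite{KPS}. Our matrices come from the familiar crossed products of rotation algebras by $\Z_2$ and $\Z_3$ (see \cite{ELPW}), and rotation algebras are applied to synchronous correlations in \cite{CZ}. What we add is the system \eqref{system}. It imposes the determinant obstruction using only two vectors, with three binary or two ternary measurements on each side.

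Theorem \ref{A} is proved in Section 2 and Theorem \ref{B} in Section 3.

\section{The teleportation and super-dense coding isomorphisms}

All $C^*$-algebras and $*$-homomorphisms are unital. We write $M_d(\D)=M_d\ten\D$ and identify $T\in M_d$ with $T\ten1$. In this section indices are taken modulo $d$, $e_{jk}=\ket j\bra k$, and $\omega=e^{2\pi i/d}$. The matrices $X\ket j=\omega^j\ket j$ and $Z\ket j=\ket{j+1}$ generate $M_d$ and satisfy
\[
X^d=Z^d=1,\qquad XZ=\omega ZX.
\]
The universal $C^*$-algebra of two unitaries with these relations is spanned by $d^2$ monomials, so it equals $M_d$. We also use the standard fact that a $C^*$-algebra containing $M_d$ unitally has the form $M_d\ten\D$, where $\D$ is the relative commutant of $M_d$.

Let $\gamma_1,\gamma_2$ be commuting automorphisms of a $C^*$-algebra $\A$ with $\gamma_1^d=\gamma_2^d=\id$. As in \cite{GHJ}, the second copy of $\Z_d$ in $\A\rtimes_{\gamma_1}\Z_d\rtimes_{\gamma_2}\Z_d$ acts on the first by a character. Thus this crossed product contains $\A$, and is the universal $C^*$-algebra generated by $\A$ and unitaries $v,w$ with
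\begin{equation}\label{rules}
v^d=w^d=1,\quad vw=\omega wv,\quad vav^*=\gamma_1(a),\quad waw^*=\gamma_2(a)
\end{equation}
for $a\in\A$. Denoting the generators of $\F_{d^2}$ by $g_{lm}$, the actions in Theorem \ref{A} are
\begin{equation}\label{actions}
\begin{aligned}
\alpha_1(u_{jk})&=\omega^{j-k}u_{jk},&\qquad \alpha_2(u_{jk})&=u_{j+1,k+1},\\
\beta_1(g_{lm})&=g_{l+1,m},&\qquad \beta_2(g_{lm})&=g_{l,m-1}.
\end{aligned}
\end{equation}

Call a $*$-homomorphism $\pi:\A\to M_d(\D)$ \emph{covariant} if
\[
\pi(\gamma_1(a))=X\pi(a)X^*,\qquad \pi(\gamma_2(a))=Z\pi(a)Z^*\qquad(a\in\A).
\]
Call a covariant $\s:\A\to M_d(\B)$ \emph{universal} if, for every $\D$, each covariant $\pi:\A\to M_d(\D)$ equals $(\id\ten\theta)\circ\s$ for exactly one $*$-homomorphism $\theta:\B\to\D$.

\begin{lemma}\label{universal}
A universal $\s:\A\to M_d(\B)$ extends to a $*$-isomorphism from $\A\rtimes_{\gamma_1}\Z_d\rtimes_{\gamma_2}\Z_d$ onto $M_d(\B)$.
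\end{lemma}

\begin{proof}
The unitaries $v,w$ generate a copy of $M_d$, so the crossed product is $M_d(\D_0)$ for some $\D_0$, with $v=X$ and $w=Z$. The inclusion $\iota:\A\to M_d(\D_0)$ is covariant. By \eqref{rules}, every covariant $\pi$ extends uniquely to a $*$-homomorphism $M_d(\D_0)\to M_d(\D)$ fixing $M_d$. The $*$-homomorphisms fixing $M_d$ are exactly the maps $\id\ten\theta$, because they preserve relative commutants. Hence $\iota$ is universal too. The resulting maps $\D_0\to\B$ and $\B\to\D_0$ are mutually inverse by uniqueness.
\end{proof}

\begin{theorem}\label{iso}
There are $*$-isomorphisms
\[
\B_d\rtimes_{\alpha_1}\Z_d\rtimes_{\alpha_2}\Z_d\cong M_d(C^*(\F_{d^2})),\quad
C^*(\F_{d^2})\rtimes_{\beta_1}\Z_d\rtimes_{\beta_2}\Z_d\cong M_d(\B_d).
\]
\end{theorem}

\begin{proof}
A $*$-homomorphism $\pi:\B_d\to M_d(\D)$ is the same as a unitary $W=\sum e_{jk}\ten\pi(u_{jk})$ in $M_d\ten M_d\ten\D$. Since $X^*e_{jk}X=\omega^{k-j}e_{jk}$ and $Ze_{jk}Z^*=e_{j+1,k+1}$, covariance says that $W$ commutes with $X^*\ten X$ and $Z\ten Z$. These two matrices have the joint eigenvectors
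\[
\ket{\phi_{lm}}=\frac1{\sqrt d}\sum_j\omega^{-jl}\ket j\ket{j-m},
\]
with $d^2$ distinct pairs of eigenvalues $(\omega^{-m},\omega^l)$. So $\pi$ is covariant if and only if $W=\sum\ketbra{\phi_{lm}}\ten W_{lm}$ for some unitaries $W_{lm}\in\D$. Such a family is the same as a $*$-homomorphism $\theta:C^*(\F_{d^2})\to\D$, through $\theta(g_{lm})=W_{lm}$. Therefore the unitary $\sum\ketbra{\phi_{lm}}\ten g_{lm}$ defines a universal map $\s_1:\B_d\to M_d(C^*(\F_{d^2}))$.

Next put $T_{lm}=X^lZ^{-m}$. Conjugations by $X$ and $Z$ commute, so a $*$-homomorphism $\pi:C^*(\F_{d^2})\to M_d(\D)$ is covariant if and only if $\pi(g_{lm})=T_{lm}WT_{lm}^*$, where $W=\pi(g_{00})$ may be any unitary in $M_d(\D)$. With $U=[u_{jk}]$, each such $W$ equals $(\id\ten\theta)(U)$ for exactly one $\theta:\B_d\to\D$. Therefore $\s_2(g_{lm})=T_{lm}UT_{lm}^*$ defines a universal map $\s_2:C^*(\F_{d^2})\to M_d(\B_d)$.

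Now apply Lemma \ref{universal} to $\s_1$ and $\s_2$.
\end{proof}

The maps $\s_1$ and $\s_2$ are the teleportation and super-dense coding maps of \cite{GHJ}. The usual averaging argument completes the proof of Theorem \ref{A}.

\begin{cor}
The maps $\s_1$ and $\s_2$ are injective, and there are faithful conditional expectations onto their ranges.
\end{cor}

\begin{proof}
Under Theorem \ref{iso}, each map becomes the inclusion of an algebra $\A$ in its crossed product. Let $\E$ be the average of the $d^2$ automorphisms that fix $\A$ and send $(v,w)$ to $(\omega^sv,\omega^tw)$. Then $\E(\sum a_{jk}v^jw^k)=a_{00}$, so $\E$ is a conditional expectation onto $\A$. It is faithful because $\E(c)\ge d^{-2}c$ for $c\ge0$.
\end{proof}

\section{Non-closure of matrix-valued correlation sets}

Let $r\in\{2,3\}$ and $|\la|=1$. We look for unitaries $A_1,A_2,A_3$ on $H_A$ and $B_1,B_2,B_3$ on $H_B$ with $A_x^r=1$ and $B_y^r=1$, and for orthonormal vectors $\ket{h_0},\ket{h_1}\in H_A\ten H_B$, such that
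\begin{equation}\label{system}
\begin{aligned}
(A_1\ten B_1)\ket{h_0}&=\ket{h_0},&\qquad (A_3\ten B_1)\ket{h_0}&=\ket{h_1},\\
(A_3\ten B_3)\ket{h_0}&=\ket{h_0},&\qquad (A_2\ten B_2)\ket{h_0}&=\la\ket{h_1}.
\end{aligned}
\end{equation}
We call such data a \emph{solution} of \eqref{system}. Both lemmas below use the identity
\begin{equation}\label{transpose}
(A\ten B)\sum_j\ket j\ket j=(AB^t\ten1)\sum_j\ket j\ket j=\sum_{i,j}(AB^t)_{ij}\ket i\ket j
\end{equation}
for square matrices $A,B$ of the same size, where $B^t$ is the transpose.

\begin{lemma}\label{only}
If \eqref{system} has a solution, then $\la$ is a root of unity.
\end{lemma}

\begin{proof}
Take a Schmidt decomposition $\ket{h_0}=\sum_js_j\ket{e_j}\ket{f_j}$ with $s_1\ge s_2\ge\cdots$ positive. Since $\sum s_j^2=1$, the value $s_1$ occurs a finite number $k$ of times. The reduced density operators of $\ket{h_0}$ are
\[
\rho=\sum_js_j^2\ketbra{e_j},\qquad \sigma=\sum_js_j^2\ketbra{f_j}.
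\]
For unitaries $A,B$, those of $(A\ten B)\ket{h_0}$ are $A\rho A^*$ and $B\sigma B^*$, and a phase does not change them. Thus \eqref{system} gives
\[
A_2\rho A_2^*=A_3\rho A_3^*=\rho,\qquad B_2\sigma B_2^*=B_1\sigma B_1^*=\sigma.
\]
So the eigenspace $E=\operatorname{span}\{\ket{e_j}:j\le k\}$ of $\rho$ reduces $A_2$ and $A_3$, and the eigenspace $F=\operatorname{span}\{\ket{f_j}:j\le k\}$ of $\sigma$ reduces $B_1$ and $B_2$. Let $a_2,a_3,b_1,b_2\in M_k$ be the matrices of the restrictions in these bases. Project the equation $(A_2\ten B_2)\ket{h_0}=\la(A_3\ten B_1)\ket{h_0}$ onto $E\ten F$ and divide by $s_1$. By \eqref{transpose},
\[
a_2b_2^t=\la\,a_3b_1^t.
\]
Each of the four matrices has $r$-th power $1$, so its determinant is an $r$-th root of unity. Taking determinants gives $\la^{kr}=1$.
\end{proof}

\begin{lemma}\label{all}
If $\la$ is a root of unity, then \eqref{system} has solutions of arbitrarily large finite dimension. For $r=3$ they can be chosen with $A_3=1$ and $B_3=1$.
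\end{lemma}

\begin{proof}
Choose any $N\ge2$ with $\la^N=1$. On $l_2^N$, with indices modulo $N$, put $u\ket j=\la^{rj}\ket j$ and $v\ket j=\ket{j+1}$. Then $uv=\la^rvu$, and so
\begin{equation}\label{comm}
(uv)(u^*v^*)=(u^*v^*)(uv)=\la^r.
\end{equation}
We define unitaries $R,S,T\in M_r(M_N)$. For $r=2$, let
\[
R=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
S=\begin{bmatrix}0&u^*\\u&0\end{bmatrix},\quad
T=\begin{bmatrix}0&v\\v^*&0\end{bmatrix};\quad\text{then }
RST=\begin{bmatrix}0&uv\\u^*v^*&0\end{bmatrix}.
\]
For $r=3$, let $R=1$ and
\[
S=\begin{bmatrix}0&u&0\\0&0&1\\u^*&0&0\end{bmatrix},\quad
T=\begin{bmatrix}0&v^*&0\\0&0&v\\1&0&0\end{bmatrix};\quad\text{then }
RST=\begin{bmatrix}0&0&uv\\1&0&0\\0&u^*v^*&0\end{bmatrix}.
\]
The $r$-th power of each displayed matrix is block diagonal, and its blocks are the cyclic products of the nonzero entries. Hence $R^r=S^r=T^r=1$, and by \eqref{comm} the unitary $L=\bar\la RST$ satisfies $L^r=1$. Moreover $\tr(ST)=0$. For $r=3$ this is visible above, and for $r=2$ the diagonal blocks $u^*v^*$ and $uv$ of $ST$ have zero diagonal.

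Take $H_A=H_B=l_2^{rN}$ and set
\begin{gather*}
(A_1,A_2,A_3)=(L^*,S,R^*),\qquad (B_1,B_2,B_3)=(L^t,T^t,R^t),\\
\ket{h_0}=\frac1{\sqrt{rN}}\sum_j\ket j\ket j,\qquad \ket{h_1}=\bar\la\,(ST\ten1)\ket{h_0}.
\end{gather*}
The two unit vectors are orthogonal because $\tr(ST)=0$. Finally,
\[
A_1B_1^t=A_3B_3^t=1,\qquad A_3B_1^t=\bar\la ST,\qquad A_2B_2^t=ST,
\]
so \eqref{system} follows from \eqref{transpose}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $r=2$ if $d\ge3$, and $r=3$ if $d=2$. In both cases $r\le m$. Given PVMs and an isometry $V$ as in \eqref{corr}, let $\ket{h_0}=V\ket0$, $\ket{h_1}=V\ket1$ and
\begin{equation}\label{obs}
A_x=\sum_{a=1}^me^{2\pi ia/r}p^x_a,\qquad B_y=\sum_{b=1}^me^{2\pi ib/r}q^y_b\qquad(1\le x,y\le d).
\end{equation}
If $d=2$, also put $A_3=\sum_ap^1_a=1$ and $B_3=\sum_bq^1_b=1$. All these operators are unitaries with $r$-th power $1$.

Expanding the sums writes $V^*(A_x\ten B_y)V$ as a linear combination of the matrices $P(a,b|x',y')$ with fixed coefficients. Denote this combination by $P_{xy}$; it is defined and continuous for all $P\in(M_n)^{d^2m^2}$. Two unit vectors with inner product $1$ are equal, so for $|\la|=1$ the system \eqref{system} is equivalent to
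\begin{equation}\label{entries}
\bra0P_{11}\ket0=\bra0P_{33}\ket0=\bra1P_{31}\ket0=1,\qquad \bra1P_{22}\ket0=\la.
\end{equation}

By Lemma \ref{only}, a point of $\Q^n_s(d,m)$ can satisfy \eqref{entries} with $|\la|=1$ only if $\la$ is a root of unity. Conversely, every root of unity occurs. Indeed, take a solution from Lemma \ref{all} of dimension at least $n$, and extend $\ket{h_0},\ket{h_1}$ to $n$ orthonormal vectors to define $V$. Since $r\le m$, the spectral projections of the unitaries, padded with zeros, are PVMs satisfying \eqref{obs}. The PVMs for inputs beyond the third may be chosen arbitrarily.

Now fix $\la$ on the unit circle which is not a root of unity. Choose roots of unity $\la_j\to\la$, and $P^{(j)}\in\Q_s^n(d,m)$ satisfying \eqref{entries} for $\la_j$. The sequence $(P^{(j)})$ is bounded in a finite dimensional space, so it has a limit point $P$. This point satisfies \eqref{entries} for $\la$, and hence does not belong to $\Q_s^n(d,m)$.
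\end{proof}

\begin{rem}
The size $(2,2)$ must be excluded, since its correlation sets are closed for all $n$ (see the end of Section 3 of \cite{GHJ}). Our proof needs two vectors and makes no claim about $n=1$.
\end{rem}

\begin{rem}
It is also shown in \cite{GHJ} that the set $\mathcal F_s^2(d)$ of families $[V^*(A_x\ten B_y)V]_{x,y\le d}$, formed from arbitrary unitaries and isometries $V$ on $l_2^2$, is not closed for $d=3$. The present method gives this for all $d\ge2$. Replace \eqref{system} by
\begin{gather*}
(A_1\ten B_1)\ket{h_0}=(A_2\ten B_2)\ket{h_0}=\ket{h_0},\\
(A_2\ten B_1)\ket{h_0}=\ket{h_1},\qquad (A_1\ten B_2)\ket{h_1}=\la\ket{h_0}.
\end{gather*}
Restricting to $E\ten F$ as in Lemma \ref{only} gives $b_x^t=a_x^*$ for $x=1,2$ and $a_1a_2a_1^*a_2^*=\la$, so $\la^k=1$. Conversely, if $\la^N=1$ with $N\ge2$, a solution on $l_2^N\ten l_2^N$ is given by $A_1\ket j=\la^j\ket j$, $A_2\ket j=\ket{j+1}$, $B_x=\overline{A_x}$ and $\ket{h_0}=N^{-1/2}\sum_j\ket j\ket j$. The same limit argument applies.
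\end{rem}

\end{document}
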